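# Denominators of the Witten–Reshetikhin–Turaev representations by elementary skein theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer bounded the denominators of the matrices by which mapping classes act in the $SU(2)$ and $SO(3)$ TQFTs. His proofs rest on the integrality theorem of Murakami and Masbaum–Roberts and on Jeffrey's formula for the action of $SL(2,\mathbb Z)$. We give short proofs which assume neither. At prime level we factor the surgery color and change crossings. For the torus, at any level, we conjugate a matrix unit and take a determinant.

&nbsp;

We work with the TQFTs $(V_p,Z_p)$ of [BHMV], for $p\ge3$, in the version used in [G], where surfaces carry Lagrangians and cobordisms carry integer weights. Let $A_p$ be a primitive $2p$th root of unity, let $u_p^2=A_p^{-6-p(p+1)/2}$, and put $\mathcal O=\mathbb Z[A_p,u_p]$. This is the ring $\mathbb Z[\lambda_p]$ of [G]. It is the ring of integers of a cyclotomic field, and the theory is defined over $\mathcal O[1/p]$. Put $r=p$ for odd $p$ and $r=p/2$ for even $p$. The $p$-colors are the integers $0\le c\le r-2$, with only even ones allowed when $p$ is odd. We write
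$$q=A_p^2,\qquad h=q-q^{-1},\qquad [k]=(q^k-q^{-k})/h .$$
The invariant $\eta$ of $S^3$ satisfies $\eta^2=-h^2/p$. Hence $p\eta^2$ and $p\eta$ both lie in $\mathcal O$.

Components of banded links may be colored by polynomials in $z$, where $z^k$ stands for $k$ parallel copies. The Kauffman bracket $\langle\ \rangle$ is extended multilinearly and is $1$ on the empty link. The color $c$ corresponds to the monic polynomial $e_c\in\mathbb Z[z]$ with
$$e_c(t+t^{-1})=(t^{c+1}-t^{-c-1})/(t-t^{-1}).$$
An unknot colored $e_c$ has bracket $(-1)^c[c+1]$, and a twist in its band multiplies this by $\mu_c=(-A_p)^{c^2+2c}$. Let $\Omega=\sum_c(-1)^c[c+1]\,e_c$, summed over the $p$-colors.

Let $\Sigma$ be a connected surface of genus $g$, possibly with colored banded points. Its extended mapping class group acts on $V_p(\Sigma)$ by a representation $\rho_p$, which preserves a Hermitian form $\langle\ ,\ \rangle_\Sigma$. The admissible colorings of a banded spine of a handlebody bounded by $\Sigma$ give a basis $\mathcal B$. We use three facts from the construction of the theory in [BHMV].

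**(a)** If a closed connected $M$, containing a colored graph $G$, is given by surgery on an $n$-component link $L\subset S^3$, then its invariant $\langle M\rangle_p$ is a power of $u_p$ times $\eta^{n+1}\langle L(\Omega)\cup G\rangle$. Here $G$ is expanded into links using Jones–Wenzl idempotents, whose denominators are products of the $[k]$ with $0<k<r$.

**(b)** The basis $\mathcal B$ is orthogonal. For $\beta\in\mathcal B$, the norm $\langle\beta,\beta\rangle_\Sigma$ is $\pm\eta^{1-g}$ times a ratio of products of the $[k]$ with $0<k<r$ [BHMV, 4.11].

**(c)** For a torus with no colored points, $V_p(\Sigma)$ is the quotient of the skein algebra $\mathcal O[1/p][z]$ of the solid torus by one relation. The relation is $e_{r-1}=0$ for even $p$. It is $e_{(p-1)/2}=e_{(p-3)/2}$ for odd $p$, in which case $e_c=e_{p-2-c}$. The basis $\mathcal B$ consists of the $e_c$ with $c$ a $p$-color, and is orthonormal. Encircling by a meridian colored $\Omega$ multiplies $e_0$ by $\eta^{-2}$ and kills the rest of $\mathcal B$.

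We prove both theorems of [G]. The second is stated there for even $p$, with the bound $p^{-1}\mathcal O$.

**Theorem 1.** *Suppose that $r$ is an odd prime. In the basis $\mathcal B$, every matrix of $\rho_p$ has its entries in $\eta^g\mathcal O$, and hence in $p^{-\lfloor (g+1)/2\rfloor}\mathcal O$.*

**Theorem 2.** *Suppose that $\Sigma$ is a torus with no colored points, and let $p\ge3$ be arbitrary. In the basis $\mathcal B$, every matrix of $\rho_p$ has its entries in $\eta^2\mathcal O$, and hence in $p^{-1}\mathcal O$.*

Finiteness follows as in [G], where the result is attributed to Kontsevich and to conformal field theory. Odd $p$ no longer needs separate treatment.

**Corollary.** *For a torus with no colored points, the image of $\rho_p$ is finite.*

*Proof.* As $\mathcal B$ is orthonormal, the matrices of $\rho_p$ are unitary under every complex embedding of the cyclotomic field. So if $x$ is an entry, then $px$ is an element of $\mathcal O$ whose conjugates all have modulus at most $p$. There are finitely many such elements. ∎

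We compare our proofs with earlier ones. The substance of Theorem 1 is the integrality of $\eta^{-1}\langle M\rangle_p$, which [G] quotes. Murakami [M1, M2] proved it for rational homology spheres by a long computation. The shorter proof of Masbaum and Roberts [MR] passes through the Turaev–Viro invariant, which is the square of the modulus, and then descends to the invariant itself. Beliakova, Chen and Le [BCL] obtain integrality at all roots of unity by much heavier methods.

Expanding the surgery color in cables and estimating each term is an idea of Murakami and Ohtsuki [O]. Cochran and Melvin [CM] pursue it using the Kontsevich integral and a diagonalization of the linking matrix. The closest work to ours is that of Gilmer, Masbaum and van Wamelen [GMW]. For odd prime $p$ they express $\eta\Omega$ in powers of $(z+2)/(1+A)$, and they deduce the divisibility in Lemma 1 below *from* the integrality theorem. Tsuji [T] proves a version of that lemma over $\mathbb Q$, for thickened surfaces, by skein theory. Marked components and the effect of a crossing change between two components appear in his paper, and we claim no novelty for Lemma 1. Our contribution is to run the implication of [GMW] backwards, in a way that covers $SU(2)$ as well as $SO(3)$. The whole argument then takes place in one arbitrary surgery diagram. The sign rule in Lemma 3 is a form of the symmetry principle of Kirby and Melvin [KM].

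Theorem 2 is obtained in [G] from Jeffrey's closed formula [Je] for the matrix of a general element of $SL(2,\mathbb Z)$. We use instead the fact that mapping classes permute the curve operators, a point of view developed by Gelca and Uribe [GU]. Marché [Ma] uses the invariance of the integral skein algebra to obtain an invariant lattice at prime level. We add that, on the torus, explicit matrix units and a determinant give the required denominator at every level. The only mapping class whose matrix we need is a single Dehn twist.

Theorem 1 is proved in §1 and Theorem 2 in §2. The two sections are independent.

## §1 Proof of Theorem 1

In the first two lemmas $A$ is an indeterminate, $L$ is a banded link in $S^3$ colored by elements of $\mathbb Z[z]$, and divisibility is in $\mathbb Z[A^{\pm1}]$. In each of the three lemmas, the components with the specified color are called *marked*. By multilinearity we may assume in the proofs that all other components are *plain*, that is, colored $z$.

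**Lemma 1.** *If at least $m$ components of $L$ are colored $z+2$, then $(1+A)^m$ divides $\langle L\rangle$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. The bracket is a sum over the ways of deleting some marked components, with a factor $2$ for each deletion. Fix a marked component $K$, and change a crossing between $K$ and a different component $K'$. Terms in which $K$ or $K'$ is deleted are unaffected. So $\langle L\rangle$ changes by
$$\pm(A-A^{-1})\bigl(\langle L_0\rangle-\langle L_\infty\rangle\bigr),$$
where in each of the smoothings $L_0$ and $L_\infty$ the components $K$ and $K'$ have merged into one plain component. Deleting this component from $L_0$ or from $L_\infty$ leaves the same colored link. We may therefore mark it in both without altering the difference. Both links then have at least $m-1$ marks. Since $1+A$ divides $A-A^{-1}$, the crossing change preserves $\langle L\rangle$ modulo $(1+A)^m$.

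By such changes we separate $K$ from the rest of the link. The bracket becomes $(\langle K\rangle+2)\langle L\setminus K\rangle$, and the second factor is divisible by $(1+A)^{m-1}$. The first factor vanishes at $A=-1$, since there the bracket ignores crossing changes and twists, and is $-2$ on the unknot. ∎

**Lemma 2.** *If at least $m$ components of $L$ are colored $z^2-4$, then $(A^4-1)^m$ divides $\langle L\rangle$.*

*Proof.* A marked component is a pair of parallel components colored $z+2$ and $z-2$. By Lemma 1, $\langle L\rangle$ vanishes to order at least $m$ at $A=-1$.

An oriented plain diagram with $\nu$ components and writhe $w$ has bracket in $A^{3w+2\nu}\mathbb Z[A^{\pm4}]$. This is the familiar consequence of the skein relation that its Jones polynomial lies in $t^{(\nu-1)/2}\mathbb Z[t^{\pm1}]$ [Jo]. Orient the two strands of each $z^2$ oppositely. Deleting such a pair preserves $w$ and lowers $\nu$ by two. Hence all exponents of $A$ in $\langle L\rangle$ are congruent modulo $4$. So $\langle L\rangle$ vanishes to the same order at all four roots of $A^4-1$. ∎

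For the rest of this section $r$ is an odd prime, $A=A_p$, colors lie in $\mathcal O[z]$, and divisibility is in $\mathcal O$. As $q^2$ is a primitive $r$th root of unity, the numbers $1-q^{2k}$ with $0<k<r$ are all associates of $h$, and their product is $r$. So these $[k]$ are units, and $r$ is a unit times $h^{r-1}$.

The next lemma is needed only for $p=2r$. In that case $i=A_p^r$ is a square root of $-1$. We use three standard properties of the Jones–Wenzl idempotents [L, Chapters 13 and 14]. A diagram containing the color $r-1$ has bracket zero. Adjacent strands colored $c$ and $1$ fuse to the colors $c\pm1$. A full twist of these strands about each other multiplies the two terms by $\mu_{c\pm1}/(\mu_c\mu_1)$.

**Lemma 3.** *Let $p=2r$ and $J=e_{r-2}$. If at least $m$ components of $L$ are colored $1-J$, then $(1+i)^m$ divides $\langle L\rangle$.*

*Proof.* When a strand colored $J$ is fused with a plain strand, only the color $r-3$ survives. So changing a crossing between them multiplies the bracket by
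$$\mu_{r-3}/(\mu_{r-2}\mu_1)=(-A_p)^{-2r}=-1 .$$
Changing a crossing of two strands colored $J$ amounts to $r-2$ such changes, so it also gives $-1$.

We now argue as in Lemma 1, with nothing to prove for $m\le 0$. Changing a crossing between a marked component $K$ and another component negates the terms in which both are present, and preserves the others. So $\langle L\rangle$ changes by twice a bracket with at least $m-2$ marks. As $2=-i(1+i)^2$, this is a multiple of $(1+i)^m$ by induction. We may thus separate $K$ from the rest of the link, whose bracket is divisible by $(1+i)^{m-1}$. Unknotting $K$ shows that it contributes a factor $1\pm\mu_{r-2}^k[r-1]$ for some integer $k$. Since $[r-1]=1$ and $\mu_{r-2}=\pm i$, this factor is divisible by $1+i$. ∎

We can now prove the integrality theorem of [M1, M2, MR].

**Lemma 4.** *If $M$ is closed and connected, with any weight and any colored graph, then $\langle M\rangle_p\in\eta\,\mathcal O$.*

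*Proof.* Let $d=(r-3)/2$, and let $\Omega_0=\sum_{k=1,3,\dots,r-2}[k]\,e_{k-1}$ be the even part of $\Omega$. It is a polynomial of degree $d$ in $z^2$ with leading coefficient $[r-2]$. For $j=3,5,\dots,r-2$ we have
$$h\,(q^j-q^{-j})\,\Omega_0(q^j+q^{-j})=\sum_{k=1,3,\dots,r-2}(q^k-q^{-k})(q^{jk}-q^{-jk})=\sum_{k\in\mathbb Z/r}\bigl(q^{(j+1)k}-q^{(j-1)k}\bigr)=0,$$
because $q^{j+1}$ and $q^{j-1}$ are $r$th roots of unity other than $1$. The $d$ numbers $(q^j+q^{-j})^2=4+[j]^2h^2$ are distinct, so
$$\Omega_0=[r-2]\prod_{j=3,5,\dots,r-2}\bigl((z^2-4)-[j]^2h^2\bigr).$$
Thus $\Omega_0$ is an $\mathcal O$-linear combination of the polynomials $h^{d-s}(z^2-4)^s$ with $0\le s\le d$. A component colored $(z^2-4)^s$ is the same as $s$ parallel components colored $z^2-4$, and $A_p^4-1=qh$. So Lemma 2 gives:

$(*)$ *If $n$ components of a link are colored $\Omega_0$, then $h^{dn}$ divides its bracket.*

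Present $M$ as in (a), and put $B=\langle L(\Omega)\cup G\rangle$. As the $[k]$ are units, $G$ expands into links with coefficients in $\mathcal O$.

If $p=r$, then $\Omega=\Omega_0$. By $(*)$, $B$ is divisible by $D^n$, where $D=h^d$.

If $p=2r$, then $[r-k]=[k]$, and the recursion $e_{c+1}=ze_c-e_{c-1}$ gives $Je_c\equiv e_{r-2-c}$ modulo $e_{r-1}$. Hence $\Omega\equiv(1-J)\,\Omega_0$ modulo $e_{r-1}$. We may therefore compute $B$ by doubling each component of $L$ and coloring the two copies $1-J$ and $\Omega_0$. By Lemma 3 and $(*)$, both $(1+i)^n$ and $h^{dn}$ divide $B$. They generate the unit ideal, since $1+i$ divides $2$ and $h$ divides $r$. So $B$ is divisible by $D^n$, where now $D=(1+i)h^d$.

In both cases $D^2$ is a unit times $p/h^2=-\eta^{-2}$. As $\mathcal O$ is integrally closed, $\eta D\in\mathcal O$. Therefore $\eta^nB\in\mathcal O$, and (a) gives the lemma. ∎

*Proof of Theorem 1.* This last step is the one in [G]. Let $U$ lie in the image of $\rho_p$, and let $\beta,\beta'\in\mathcal B$. By orthogonality, the coefficient of $\beta'$ in $U\beta$ is
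$$\langle U\beta,\beta'\rangle_\Sigma\,/\,\langle\beta',\beta'\rangle_\Sigma .$$
The numerator is the invariant of the closed connected manifold made from two handlebodies and a mapping cylinder. It lies in $\eta\,\mathcal O$ by Lemma 4. The denominator is a unit times $\eta^{1-g}$ by (b). So the coefficient lies in $\eta^g\mathcal O$. Since $p\eta$ and $p\eta^2$ lie in $\mathcal O$, we have $\eta^g\in p^{-\lfloor(g+1)/2\rfloor}\mathcal O$. ∎

The same proof applies with the mapping cylinder replaced by any connected cobordism from a connected surface to $\Sigma$.

## §2 Proof of Theorem 2

Now $p\ge3$ is arbitrary and $\Sigma$ is a torus with no colored points. Let $N$ be the rank of $V_p(\Sigma)$. The relation in (c) is monic of degree $N$ over $\mathbb Z$, and $\mathcal B$ is $\{e_0,\dots,e_{N-1}\}$ up to order. So the $\mathcal O$-span of $\mathcal B$ is the image of $\mathcal O[z]$, which is the $\mathcal O$-span of all banded links in the solid torus.

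For a simple closed curve $\gamma\subset\Sigma$, let $C(\gamma)$ be the operator induced by $\Sigma\times I$ containing the plain curve $\gamma\times\{1/2\}$, banded along the surface. It adds a component to a link in the solid torus, so its matrix has entries in $\mathcal O$. The same is then true of every element of the $\mathcal O$-algebra $\mathcal A$ generated by the $C(\gamma)$.

Let $U$ be the matrix of a weighted mapping class $(f,n)$. Sliding a curve through the mapping cylinder gives $UC(\gamma)U^{-1}=C(f(\gamma))$. Hence
$$U\mathcal A\,U^{-1}=\mathcal A .$$

Also, $\det U$ is a root of unity. Indeed, the extended mapping class group is generated by the central element $(\mathrm{id},1)$ and the conjugates of a lift of the meridian twist. The former acts as the scalar $u_p$, and the latter acts diagonally with entries $\mu_c$.

For $p$-colors $a$ and $b$, let $E_{ab}$ be the matrix unit which sends $e_b$ to $e_a$ and kills the other basis vectors.

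**Lemma 5.** *Each $\eta^{-2}E_{ab}$ lies in $\mathcal A$.*

*Proof.* Let $X$ and $Y$ be the operators of the meridian and the longitude, so that $Y$ is multiplication by $z$. By (c), $\Omega(X)=\eta^{-2}E_{00}$. The coefficient of $e_0$ in $e_be_c$ is $\langle e_be_c,e_0\rangle_\Sigma=\langle e_c,e_b\rangle_\Sigma=\delta_{bc}$, since both pairings are the invariant of $S^1\times S^2$ with two parallel cores colored $b$ and $c$. Therefore
$$\eta^{-2}E_{ab}=e_a(Y)\,\Omega(X)\,e_b(Y). \qquad ∎$$

*Proof of Theorem 2.* By Lemma 5, $\eta^{-2}UE_{ab}U^{-1}$ lies in $\mathcal A$. Reading off its entries, we find that
$$\eta^{-2}\,U_{sa}\,(U^{-1})_{bt}\in\mathcal O\qquad\text{for all } s,a,b,t .$$
Fix an entry $x=U_{sa}$, and let $b$ and $t$ vary. The matrix $\eta^{-2}x\,U^{-1}$ then has all its entries in $\mathcal O$, so its determinant $(\eta^{-2}x)^N/\det U$ lies in $\mathcal O$. As $\det U$ is a root of unity, $(\eta^{-2}x)^N\in\mathcal O$. As $\mathcal O$ is integrally closed, $x\in\eta^2\mathcal O\subset p^{-1}\mathcal O$. ∎
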